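# A SHORT PROOF OF THE FREE ENERGY EXPANSION FOR PINNING MODELS WITH IRRELEVANT DISORDER

Claude

*Autonomous unpublished manuscript*

Giacomin and Toninelli determined the first order correction to the free energy of a pinning model with irrelevant Gaussian disorder, close to criticality. They also showed that the decay rate $\mu$ of the averaged inverse partition function has the same critical behavior as the free energy. We give a short proof of both theorems, under the original hypotheses. Interpolation and replica coupling are replaced by one application of the Prékopa–Leindler inequality, and the analysis of the intersection renewal is reduced to two elementary bounds on a generating function. The same argument gives an explicit error term and identifies the first order correction to $\mu$.

**1. Introduction.** A pinning model is a renewal sequence that collects a random reward at each of its points. It undergoes a localization transition as the mean reward grows, and a basic question is whether weak disorder alters this transition. The Harris criterion answers in terms of the tail exponent $\alpha$ of the inter-arrival law: disorder should be *irrelevant* for $\alpha<1/2$ and *relevant* for $\alpha>1/2$. We refer to [9] for background.

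Irrelevance was first proven by Alexander [1]. Simpler proofs were found by Toninelli [16], with replica coupling, and by Lacoin [13], with martingales. These results compare the quenched and annealed free energies to leading order. The difference between the two is much smaller than either, and an expansion for it had been proposed in the physics literature [7]. One of the two bounds needed to justify its first term is in [16]. Giacomin and Toninelli [12] proved the other. They also obtained a bound of the same order for the quantity $\mu$ that governs the averaged probability of long gaps.

The proof in [12] has a disordered part and a homogeneous part. The first consists of two interpolation schemes: the replica coupling of [16] for the free energy, and a variant of an argument of Latała for $\mu$. The second, which takes most of the work, is a uniform estimate on the intersection of two tilted renewals. It rests on asymptotics of generating functions and on a domination argument in three frequency ranges.

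In this work both parts are simplified. For the disordered part, we use the fact that the logarithm of the partition function is convex in the disorder. Through the Prékopa–Leindler inequality, this bounds the free energy and $\mu$ at once by the overlap under the size-biased law of the disorder. Jensen's inequality then bounds that overlap by a homogeneous two-replica partition function, and no differential inequality appears. For the homogeneous part, Taylor's formula suffices at low frequencies and the real part of the characteristic function suffices at all the others.

No estimate from [12] or [16] is used. Apart from the definition of the model and the solution of its homogeneous version, the outside inputs are the Prékopa–Leindler inequality and standard properties of slowly varying functions. We discuss the origin of the ingredients in Section 2.5.

## 2. The model and the main result.

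2.1. *The renewal sequence.* Let $\tau=\{\tau_j\}_{j\ge0}$, with $\tau_0=0$ and law $\mathbf P$, be a renewal sequence with inter-arrival law

$$
K(n):=\mathbf P(\tau_1=n)=\frac{L(n)}{n^{1+\alpha}},\qquad n\in\mathbb N=\{1,2,\dots\},\tag{2.1}
$$

where $L:(0,\infty)\to(0,\infty)$ is slowly varying. As in [12], we normalize by $\sum_nK(n)=1$ and assume that

$$
\alpha\in(0,1/2)\qquad\text{or}\qquad\Big\{\alpha=1/2\ \text{ and }\ \sum_n\frac1{nL(n)^2}<\infty\Big\}.\tag{2.2}
$$

In both cases

$$
\sum_n\frac{1}{n^{2-2\alpha}L(n)^2}<\infty\qquad\text{and}\qquad\lim_{x\to\infty}\frac{x^{2\alpha-1}}{L(x)^2}=0.\tag{2.3}
$$

The second statement follows from the first by summing over $n\in[x,2x]$, where $L(n)/L(x)\to1$ uniformly. We will also use Karamata's theorem ([2], Sections 1.5 and 1.7): for $\gamma>0$,

$$
\sum_{n\le k}n^{\gamma-1}L(n)\overset{k\to\infty}{\sim}\frac{k^\gamma L(k)}{\gamma},\qquad
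\sum_{n}n^{\gamma-1}L(n)e^{-bn}\overset{b\searrow0}{\sim}\Gamma(\gamma)\frac{L(1/b)}{b^{\gamma}}.\tag{2.4}
$$

2.2. *The disordered model.* Let $\omega=\{\omega_n\}_{n\in\mathbb N}$, with law $\mathbb P$, be independent standard normal variables, and set $\delta_n:=\mathbf 1_{n\in\tau}$. For $\beta\ge0$ and $h\in\mathbb R$ the partition function is

$$
Z_{N,\omega}(\beta,h):=\mathbf E\Big[\exp\Big(\sum_{n=1}^N(\beta\omega_n+h)\delta_n\Big)\delta_N\Big].
$$

We study the two limits

$$
\mathrm F(\beta,h):=\lim_{N\to\infty}\frac1N\,\mathbb E\log Z_{N,\omega},\qquad
\mu(\beta,h):=-\lim_{N\to\infty}\frac1N\log\mathbb E\big[Z_{N,\omega}^{-1}\big],\tag{2.5}
$$

which exist by superadditivity. The first is the *quenched free energy*. For the relation of the second to gaps and correlation lengths, see [11] and [12], Section 2.6.

2.3. *The homogeneous model.* Write $Z_N(\Delta):=Z_{N,\omega}(0,\Delta)$. We recall ([9], Chapter 2) that $\mathrm F(0,\Delta)=0$ for $\Delta\le0$. For $\Delta>0$, the free energy $b:=\mathrm F(0,\Delta)$ is the unique positive number for which

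$$
K_b(n):=e^{\Delta-bn}K(n)
$$

is a probability on $\mathbb N$. Let $\mathbf P_b$ be the law of the renewal with inter-arrival law $K_b(\cdot)$, and let $\delta:=(\delta_1,\dots,\delta_N)$. Comparing the weights of each configuration shows that the homogeneous Gibbs average is

$$
\langle G(\delta)\rangle:=\frac{\mathbf E\big[G(\delta)\,e^{\Delta\sum_{n=1}^N\delta_n}\delta_N\big]}{Z_N(\Delta)}=\mathbf E_b\big[G(\delta)\mid N\in\tau\big].\tag{2.6}
$$

Set $m_j:=\sum_nn^jK_b(n)$. Differentiating $\sum_nK_b(n)=1$ twice in $\Delta$ gives

$$
\rho:=\partial_\Delta\mathrm F(0,\Delta)=\frac1{m_1},\qquad \partial^2_\Delta\mathrm F(0,\Delta)=\frac{m_2-m_1^2}{m_1^3}.
$$

As $\Delta\searrow0$ we have $b\searrow0$, and (2.4) yields $m_j\sim\Gamma(j-\alpha)L(1/b)b^{\alpha-j}$ for $j=1,2$. Hence $\rho\to0$ and $bm_2/m_1\to1-\alpha$. Both $m_2/m_1^3$ and $\rho^2/b$ are of order $b^{1-2\alpha}L(1/b)^{-2}$, so they vanish by (2.3). We can therefore fix $\Delta_0>0$ such that

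$$
b\le\frac{m_1}{m_2}\qquad\text{and}\qquad m_2\le m_1^3\qquad\text{for }0<\Delta\le\Delta_0.\tag{2.7}
$$

In particular, $\mathrm F(0,\cdot)$ is $C^1$ and its derivative is $1$-Lipschitz on $(-\infty,\Delta_0]$. Thus, for $0<\Delta\le\Delta_0$ and $y\ge0$,

$$
\mathrm F(0,\Delta)-\mathrm F(0,\Delta-y)\ge\rho y-y^2/2.\tag{2.8}
$$

2.4. *Quenched versus annealed behavior.* The annealed critical point is $h_c^a(\beta):=-\beta^2/2$, because $\mathbb EZ_{N,\omega}(\beta,h_c^a(\beta)+\Delta)=Z_N(\Delta)$. We prove the following.

THEOREM 2.1. *Assume (2.2). There exist positive constants $\beta_0$, $\Delta_0$ and $C$, depending only on $K(\cdot)$, such that for $0<\beta\le\beta_0$ and $0<\Delta\le\Delta_0$,*

$$
1-\beta^2\le\frac{\mathrm F(0,\Delta)-\mathrm F(\beta,h_c^a(\beta)+\Delta)}{(\beta^2/2)\,(\partial_\Delta\mathrm F(0,\Delta))^2}\le1+C\beta\tag{2.9}
$$

*and*

$$
1-2\beta^2\le\frac{\mathrm F(0,\Delta)-\mu(\beta,h_c^a(\beta)+\Delta)}{\beta^2\,(\partial_\Delta\mathrm F(0,\Delta))^2}\le1+C\beta.\tag{2.10}
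$$

Letting $\Delta\searrow0$ and then $\beta\searrow0$ in (2.9) gives Theorem 2.3 of [12]:

$$
\lim_{\beta\searrow0}\,\limsup_{\Delta\searrow0}\left|\frac{\mathrm F(0,\Delta)-\mathrm F(\beta,h_c^a(\beta)+\Delta)}{(\beta^2/2)(\partial_\Delta\mathrm F(0,\Delta))^2}-1\right|=0.
$$

The uniform version in Remark 2.5 of [12] is also contained in (2.9). Next, decrease $\beta_0$ so that $1+C\beta_0<2(1-2\beta_0^2)$. Then (2.9) and (2.10) give Theorem 2.4 of [12]: with $h=h_c^a(\beta)+\Delta$,

$$
\mathrm F(0,\Delta)-9\beta^2\rho^2\le\mu(\beta,h)<\mathrm F(\beta,h)\le\mathrm F(0,\Delta)-\frac{\beta^2}2(1-\beta^2)\rho^2 .
$$

Here $\beta,\Delta>0$; if either vanishes, all four terms are equal. Since $\rho^2=o(\mathrm F(0,\Delta))$, both $\mu$ and $\mathrm F$ are asymptotic to $\mathrm F(0,\Delta)$ as $\Delta\searrow0$. The two-sided estimate (2.10), which replaces the constant $9$ by the optimal $1+o(1)$, appears to be new.

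2.5. *Convexity and the two-replica model.* The upper bounds in Theorem 2.1 come from a general Gaussian inequality, Lemma 3.1 below, combined with the following estimate. In it, $\delta$ and $\delta'$ are independent samples from (2.6), and $\delta\cdot\delta'=\sum_{n=1}^N\delta_n\delta'_n$ is their overlap.

PROPOSITION 2.2. *Assume (2.2). There exists $A\in(0,\infty)$ such that, if $0<\Delta\le\Delta_0$ and $\kappa:=e^\lambda-1\in(0,1/(1+A)]$, then*

$$
\limsup_{N\to\infty}\frac1N\log\big\langle e^{\lambda\,\delta\cdot\delta'}\big\rangle^{\otimes2}\le\frac{\kappa\,\rho^2}{1-A\kappa}.\tag{2.11}
$$

This is a version of Corollary 5.4 of [12], and we prove it in Section 4. The reduction to (2.11) and the use of Parseval's identity are ideas of [12]. The simplification lies in how the generating function is bounded.

The first step of Lemma 3.1 is Maurey's derivation of the Gaussian infimum convolution inequality from the Prékopa–Leindler inequality [15], with unequal weights as in [3]. Concentration for convex functions, with the gradient controlled by the overlap, is a known route to lower tails of partition functions (see, e.g., [4]). The sharp constant is retained here because the gradient is averaged under the size-biased law. A stronger inequality follows from Chen's Gaussian convexity theorem [5], which was recently applied to directed polymers by Liu and Xie [14]; see Remark 3.2.

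The lower bound in (2.9) is due to Toninelli ([16], Theorem 2.6), who used interpolation. We obtain it, together with the lower bound in (2.10), by the familiar device of shifting the disorder (cf. [6, 10]).

## 3. A convexity inequality and proof of the main result.

3.1. *The Gaussian estimate.* We use the Prékopa–Leindler inequality in its standard form ([8], Theorem 7.1). Let $t\in(0,1)$ and let $p,q,r$ be nonnegative integrable functions on $\mathbb R^N$. If $p(x)^{1-t}q(y)^t\le r((1-t)x+ty)$ for all $x,y$, then

$$
\Big(\int p\Big)^{1-t}\Big(\int q\Big)^t\le\int r.\tag{3.1}
$$

In this subsection, $\omega$ is a standard Gaussian vector in $\mathbb R^N$ and $\langle\cdot\rangle$ is the average over any random vector $X\in\mathbb R^N$ that takes finitely many values. Put

$$
W(\omega):=\big\langle e^{\omega\cdot X-|X|^2/2}\big\rangle,\qquad D(s):=\frac1s\log\mathbb E\big[W^{-s}\big]\quad(s>0),\qquad D(0):=-\mathbb E\log W.
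$$

The gradient of $\log W$ is bounded. Hence all the expectations below are finite, and $D(s)\to D(0)$ as $s\searrow0$.

LEMMA 3.1. *For every $s\ge0$ and $M>0$,*

$$
D(s)\le\frac{1+s}{2M}\log\big\langle e^{(1+M)X\cdot X'}\big\rangle^{\otimes2}.\tag{3.2}
$$

PROOF. By continuity we may take $s>0$. Let $f:=\log W$, and let $\langle\cdot\rangle_\omega$ be the average $\langle\cdot\rangle$ reweighted by $e^{\omega\cdot X-|X|^2/2}/W$. Then $\nabla f=\langle X\rangle_\omega$. The Hessian of $f$ is a covariance matrix, so $f$ is convex. Since $\mathbb EW=1$, the formula $\widetilde{\mathbb E}[\,\cdot\,]:=\mathbb E[W\,\cdot\,]$ defines a probability.

*Step 1.* Set $t:=s/(1+s)$ and $g:=f-\frac{1+s}2|\nabla f|^2$. By convexity, for all $x,y$,

$$
g(y)-f(x)\le\nabla f(y)\cdot(y-x)-\frac{1+s}{2}|\nabla f(y)|^2\le\frac{1-t}2|x-y|^2 .
$$

The standard Gaussian density $\varphi$ satisfies

$$
\varphi(x)^{1-t}\varphi(y)^t=e^{-t(1-t)|x-y|^2/2}\,\varphi((1-t)x+ty).
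$$

As $s(1-t)=t$, these two relations show that (3.1) applies to $p=e^{-sf}\varphi$, $q=e^g\varphi$ and $r=\varphi$. It gives $D(s)\le-\log\mathbb Ee^g$. By Jensen's inequality,

$$
D(s)\le-\log\widetilde{\mathbb E}\,e^{-(1+s)|\nabla f|^2/2}\le\frac{1+s}2\,\widetilde{\mathbb E}|\nabla f|^2 .\tag{3.3}
$$

*Step 2.* We have $\widetilde{\mathbb E}f=\mathbb E[W\log W]\ge0$ and $|\nabla f|^2=\langle X\cdot X'\rangle_\omega^{\otimes2}$. Jensen's inequality, first for $\widetilde{\mathbb E}$ and then for $\langle\cdot\rangle_\omega^{\otimes2}$, gives

$$
M\,\widetilde{\mathbb E}|\nabla f|^2\le\widetilde{\mathbb E}\big[f+M|\nabla f|^2\big]\le\log\mathbb E\big[W^2e^{M|\nabla f|^2}\big]\le\log\mathbb E\big[W^2\langle e^{MX\cdot X'}\rangle^{\otimes2}_\omega\big].
$$

The last expectation equals $\langle e^{(1+M)X\cdot X'}\rangle^{\otimes2}$, because

$$
\mathbb E\,e^{\omega\cdot(X+X')-|X|^2/2-|X'|^2/2}=e^{X\cdot X'}.
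$$

Together with (3.3), this proves (3.2). $\square$

REMARK 3.2. Chen [5] proved, by stochastic control, that $\lambda\mapsto\lambda^{-1}\log\mathbb Ee^{\lambda f}$ is convex when $f$ is convex. This yields $D(s)\le\frac{1+s}2\log\mathbb E[W^2]$; see [14]. Using that bound in place of Lemma 3.1 would improve $C\beta$ to $C\beta^2$ in Theorem 2.1. We do not use it.

3.2. *Proof of Theorem 2.1.* Fix $0<\Delta\le\Delta_0$ and $h=h_c^a(\beta)+\Delta$. Apply the notation of Section 3.1 to $X=\beta\delta$ under the average (2.6), and write $D_N$ for $D$. Since $\delta_n^2=\delta_n$, we have $Z_{N,\omega}(\beta,h)=Z_N(\Delta)W$. Therefore $d(s):=\lim_ND_N(s)/N$ exists for $s\in\{0,1\}$, and

$$
d(0)=\mathrm F(0,\Delta)-\mathrm F(\beta,h),\qquad d(1)=\mathrm F(0,\Delta)-\mu(\beta,h).
$$

The theorem amounts to the following bounds for $s\in\{0,1\}$:

$$
\frac{1+s}2\beta^2\rho^2\big(1-(1+s)\beta^2\big)\le d(s)\le\frac{1+s}2\beta^2\rho^2(1+C\beta).\tag{3.4}
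$$

*Upper bound.* Take $\beta$ small and use Lemma 3.1 with $1+M=1/\beta$, so that $(1+M)X\cdot X'=\beta\,\delta\cdot\delta'$. Proposition 2.2 with $\lambda=\beta$ then gives

$$
d(s)\le\frac{1+s}2\cdot\frac{\beta}{1-\beta}\cdot\frac{(e^\beta-1)\rho^2}{1-A(e^\beta-1)}.
$$

This is the upper bound in (3.4), with $\beta_0$ and $C$ depending only on $A$.

*Lower bound.* Let $a\ge0$ and $S:=\sum_{n=1}^N\omega_n$. A Gaussian integration gives

$$
\mathbb E\big[We^{-aS}\big]=e^{a^2N/2}\big\langle e^{-a\beta\sum_{n=1}^N\delta_n}\big\rangle=e^{a^2N/2}\,\frac{Z_N(\Delta-a\beta)}{Z_N(\Delta)}.
$$

For $s>0$ and $t=s/(1+s)$, Hölder's inequality yields

$$
e^{t^2a^2N/2}=\mathbb Ee^{-taS}\le\big(\mathbb E[We^{-aS}]\big)^t\big(\mathbb E[W^{-s}]\big)^{1-t}.
$$

Taking logarithms and dividing by $t$, we find

$$
D_N(s)\ge\log\frac{Z_N(\Delta)}{Z_N(\Delta-a\beta)}-\frac{a^2N}{2(1+s)},
$$

and this extends to $s=0$ by continuity. Divide by $N$, let $N\to\infty$ and use (2.8):

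$$
d(s)\ge a\beta\rho-\frac{a^2\beta^2}2-\frac{a^2}{2(1+s)}.
$$

The choice $a=(1+s)\beta\rho$ gives the lower bound in (3.4). $\square$

## 4. On the intersection of two tilted renewals.

It remains to prove Proposition 2.2. Throughout this section $0<\Delta\le\Delta_0$, and we set

$$
u(n):=\mathbf P_b(n\in\tau),\qquad v(n):=u(n)-\rho,\qquad V(z):=\sum_{n\ge0}v(n)z^n .
$$

LEMMA 4.1. *There exists $A_0<\infty$, independent of $\Delta$, such that $\sum_{n\ge0}v(n)^2\le A_0$. Moreover, $\rho\,|V(e^{-B})|\le1$ for $0<B\le\rho^2$.*

PROOF. The function $\chi(z):=\sum_nK_b(n)z^n$ is analytic for $|z|<e^b$. By the renewal equation, for $|z|<1$,

$$
V(z)=\frac1{1-\chi(z)}-\frac1{m_1(1-z)}.\tag{4.1}
$$

Since $K_b(1)>0$, the only zero of $1-\chi$ in the closed unit disk is $z=1$. There the two poles in (4.1) cancel. So $V$ is analytic in a neighborhood of the closed disk, and Parseval's identity reads

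$$
\sum_{n\ge0}v(n)^2=\frac1\pi\int_0^\pi|V(e^{i\theta})|^2\,\mathrm d\theta.\tag{4.2}
$$

On the closed disk, $|\chi'|\le m_1$ and $|\chi''|\le m_2$. Taylor's formula at $1$ gives

$$
|1-\chi(z)|\le m_1|1-z|,\qquad|1-\chi(z)-m_1(1-z)|\le\frac{m_2}2|1-z|^2.
$$

Let $\varepsilon:=m_1/m_2\le1$. When $|1-z|\le\varepsilon$, the second inequality implies $|1-\chi(z)|\ge m_1|1-z|/2$. Inserting these bounds in (4.1), we obtain, for $|z|\le1$,

$$
|V(z)|\le\frac{m_2}{m_1^2}\quad\text{if }|1-z|\le\varepsilon,\qquad\qquad|V(z)|\le\frac2{|1-\chi(z)|}\quad\text{if }z\ne1.\tag{4.3}
$$

If $0<B\le\rho^2$, then $1-e^{-B}\le m_1^{-2}\le\varepsilon$ by (2.7). Hence $\rho|V(e^{-B})|\le m_2/m_1^3\le1$, which is the second claim. The first bound in (4.3) also gives

$$
\int_0^\varepsilon|V(e^{i\theta})|^2\,\mathrm d\theta\le\frac{\varepsilon m_2^2}{m_1^4}=\frac{m_2}{m_1^3}\le1.
$$

For $\theta\in(\varepsilon,\pi]$, let $k:=\lfloor\pi/\theta\rfloor$. If $n\le k$, then $bn\le\theta n\le\pi$ by (2.7). It follows that $K_b(n)\ge e^{-\pi}K(n)$ and $1-\cos(n\theta)\ge2(n\theta/\pi)^2\ge2n^2/(k+1)^2$. Taking real parts and using (2.4),

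$$
|1-\chi(e^{i\theta})|\ge\sum_{n\le k}K_b(n)\big(1-\cos(n\theta)\big)\ge\frac{2e^{-\pi}}{(k+1)^2}\sum_{n\le k}n^2K(n)\ge c\,\frac{L(k)}{k^{\alpha}},
$$

where $c>0$ depends only on $K(\cdot)$. Each value of $k$ corresponds to a set of $\theta$ of length at most $\pi/k^2$. By (4.2) and the second bound in (4.3),

$$
\sum_{n\ge0}v(n)^2\le1+\frac4{c^2}\sum_{k\ge1}\frac1{k^{2-2\alpha}L(k)^2}=:A_0,
$$

and $A_0$ is finite by (2.3). $\square$

PROOF OF PROPOSITION 2.2. Take $A:=A_0+2$ and $B:=\kappa\rho^2/(1-A\kappa)$. The assumption on $\kappa$ ensures that $0<B\le\rho^2$. Since $u^2=\rho^2+2\rho v+v^2$ and $v(0)=1-\rho\ge0$, Lemma 4.1 gives

$$
\sum_{n\ge1}u(n)^2e^{-Bn}\le\frac{\rho^2}{e^B-1}+2\rho V(e^{-B})+A_0\le\frac{\rho^2}B+A=\frac1\kappa.
$$

Expand $e^{\lambda\delta\cdot\delta'}=\prod_{n=1}^N(1+\kappa\delta_n\delta_n')$ and use the renewal property:

$$
\begin{aligned}
\mathbf E_b^{\otimes2}\big[e^{\lambda\delta\cdot\delta'}\big]
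&=\sum_{j=0}^N\kappa^j\sum_{0=n_0<n_1<\dots<n_j\le N}\ \prod_{i=1}^ju(n_i-n_{i-1})^2\\
&\le e^{BN}\sum_{j=0}^N\Big(\kappa\sum_{n\ge1}u(n)^2e^{-Bn}\Big)^j\le(N+1)e^{BN}.
\end{aligned}
$$

By (2.6), passing from $\mathbf E_b^{\otimes2}$ to $\langle\cdot\rangle^{\otimes2}$ costs at most a factor $u(N)^{-2}$. Lemma 4.1 shows that $u(N)\to\rho>0$, and (2.11) follows. $\square$
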